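\documentclass[amsmath,amssymb,eqsecnum,nofootinbib]{revtex4}
\newtheorem{theorem}{Theorem}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{Horizon Mechanics far from Equilibrium with an Immirzi-like Parameter in 2+1 Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $2+1$ gravity with an Immirzi-like parameter, the first law of isolated horizons involves a modified area. We show that this quantity is the equilibrium value of a single Wilson loop, and use the loop to define the entropy of an arbitrary horizon cut. For spinless matter obeying the null energy condition, this entropy satisfies an exact second law and a first law for finite processes, under a completeness condition on the generators and a convergence condition on the cuts. We assume no symmetry and no final stationary state, and expand neither in the amplitude nor in the coupling. The second law also holds on horizons with creases. An exact null dust solution shows that the convergence condition cannot be omitted, however the entropy is defined out of equilibrium.
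\end{abstract}
\maketitle

\section{Introduction}

Three-dimensional gravity has black holes \cite{btz} but no gravitons, so that questions which are treated perturbatively in higher dimensions can sometimes be answered exactly. It also admits a parity-odd action with the same vacuum equations as the Einstein action \cite{witten}. The relative weight $1/\gamma$ of the two actions is often compared with the Immirzi parameter \cite{bl}. The combined theory belongs to the family of Mielke and Baekler \cite{mb}. In it the BTZ metric remains a solution, but its charges and entropy depend on $\gamma$ \cite{blag}.

Basu and Chatterjee \cite{bc}, extending \cite{adw}, derived the zeroth and first laws for weak isolated horizons in this theory. They found that the length $a_\Delta$ of an axisymmetric horizon is replaced by the modified area
\begin{equation}\label{bcarea}
\tilde a=\left(1+l\alpha/\gamma\right)a_\Delta ,
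\end{equation}
where $l$ is the AdS radius and $\alpha$ is the rotation coefficient of the horizon. For the BTZ solution $\tilde a/4G$ agrees with the Cardy entropy. These are statements about equilibrium, since nothing crosses an isolated horizon. When matter does fall in, it produces torsion even if it has no spin, and Hawking's proof of the area theorem \cite{hawking} no longer applies.

Exact second laws beyond general relativity are rare. The standard example is $f(R)$ gravity \cite{jkm}, which is conformally related to Einstein's theory. For general Lagrangians the law is known to first order about a stationary black hole \cite{wall,hwz}, and to second order in the sense of effective field theory \cite{hkr,ktz}. Davies and Reall \cite{dr} removed the expansion in the amplitude. Their law holds up to terms of higher order in the derivative expansion, on a smooth horizon which is assumed to settle down. For the torsion-free gravitational Chern-Simons term in $2+1$ dimensions, Deo, Dhivakar and Kundu \cite{ddk} reached second order in the amplitude, neglecting terms with more than three derivatives. For the Mielke-Baekler model itself, the closest work known to us is that of Chen, Lin and Ning \cite{cln}, on first and second order variations about the BTZ solution.

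We shall extend \eqref{bcarea} to arbitrary horizon cuts and prove a second law with no remainder. It holds for every $\gamma$ with $\gamma^2\neq 0,1$, and more generally in every non-degenerate Mielke-Baekler model with a Lorentz Chern-Simons term. The horizon need not be symmetric, close to equilibrium or smooth, and it need not settle down. Besides the null energy condition and a form of future completeness, one hypothesis is needed. For $|\gamma|>1$ it is met whenever the ingoing light rays from the cuts converge.

The argument uses the connection $\B=A+(\gamma/l)e$ in place of the two Chern-Simons connections $A\pm e/l$. The curvature of $\B$ is proportional to $e\wedge e$ whatever spinless matter is present, so it has a definite sign on a null surface. We define the entropy by the holonomy of $\B$ around a cut. An eigendirection of this holonomy then obeys a focusing equation.

Several ingredients are borrowed. Shifts of $A$ by a multiple of $e$ are standard in this model \cite{ccgkm}, and the relation $F\propto e\wedge e$ underlies the pure connection formulation of gravity \cite{peldan,hks}. Equilibrium entropies were expressed through holonomies of the flat connections in \cite{dbj,cdip}. The strategy of focusing a generalized expansion is that of \cite{hawking,jkm}. Our comparison of return maps is of a kind familiar from the theory of confoliations \cite{et}.

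Section \ref{kin} introduces the holonomy and computes its variation without field equations. Section \ref{dyn} gives the action, states the horizon conditions and proves the two laws. Section \ref{cardy} treats marginally trapped curves and the Cardy entropy, and section \ref{dust} contains the counterexample. The torsion components are collected in the appendix.

\section{Null Horizon: Kinematics}\label{kin}

Consider an oriented and time-oriented three-manifold with a triad $e$ and a Lorentz connection $A$, which may have torsion. Both take values in $sl(2,\mathbb R)$, with the metric $\langle X,Y\rangle=2\,{\rm tr}\,XY$ of signature $(-,+,+)$. We identify tangent vectors with Lie algebra elements through $e$. Square brackets always denote the Lie algebra bracket, and $\langle[X,Y],Z\rangle$ is the volume form. A positively oriented Newman-Penrose frame $(\ell,m,n)$ has $\ell,n$ future null and
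\begin{equation}\label{frame}
\langle \ell,n\rangle=-1,\quad \langle m,m\rangle=1,\quad [m,\ell]=\ell,\quad [m,n]=-n,\quad [n,\ell]=m ,
\end{equation}
the other scalar products being zero.

Let $\Delta$ be a smooth null cylinder with coordinates $(v,s)$, where $s$ has period $2\pi$ and $\ell=\partial_v$ is the null normal. The circles $C_v$ of constant $v$ are the cuts, and a dot denotes $\partial_v$. We take $n$ to be any null field transverse to $\Delta$ and normalized as in \eqref{frame}. It need not be normal to the cuts. We orient $s$ so that $r=\langle m,\partial_s\rangle>0$. The length element is then $r\,ds$.

For a constant $\mu$, to be fixed later, put $\B=A+\mu e$. We write $D$ and $\D$ for the covariant derivatives of $A$ and $\B$, and $\triangleq$ for equality after pull-back to $\Delta$. In the frame \eqref{frame} we expand $\B\triangleq b\,\ell+E\,m+c\,n$, with one-forms $b,E,c$. Then
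\begin{equation}\label{Dframe}
\D\ell\triangleq E\,\ell+c\,m,\qquad \D m\triangleq -b\,\ell+c\,n,\qquad \D n\triangleq -b\,m-E\,n ,
\end{equation}
and the curvature of $\B$ is
\begin{equation}\label{structure}
F\triangleq (db+E\wedge b)\,\ell+(dE-b\wedge c)\,m+(dc-E\wedge c)\,n .
\end{equation}
The pull-back of $e$ has no $n$ component. Hence $D\ell\triangleq\omega\,\ell+c\,m$ with $E=\omega+\mu r\,ds$. We call $\kappa=\omega_v=E_v$ the surface gravity and put $\alpha=\omega_s/r$. The expansion of $\ell$, measured with $A$, is $\theta=c_s/r$. A cut is \emph{marginal} if $c_s=0$ on it, and $\Delta$ is \emph{non-expanding} if $c=0$.

\subsection{The modified area as a holonomy}

Every null direction other than that of $n$ is spanned by
\[
p=\ell+Um+\tfrac12U^2n
\]
for some real $U$. If $U$ is a function on $\Delta$, then $(p,\,m+Un,\,n)$ is again a frame of the type \eqref{frame}. By \eqref{Dframe}, the components of $\B$ in this frame are $(b,\Xi,\Theta)$, where
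\begin{equation}\label{XiTheta}
\Xi=E-Ub,\qquad \Theta=dU+c-UE+\tfrac12U^2b .
\end{equation}
The direction $p$ is parallel along a cut when $\Theta_s=0$, which is a Riccati equation. To include the direction $n$ we put $U=\tan(\varphi/2)$ with $\varphi\in\mathbb R$. The vector $\hat p=(1+\cos\varphi)\,p$ is regular and future null for all $\varphi$, and
\begin{equation}\label{angle}
\hat\Theta=(1+\cos\varphi)\,\Theta=d\varphi+(1+\cos\varphi)\,c-\sin\varphi\;E+\tfrac12(1-\cos\varphi)\,b
\end{equation}
is regular too. Solving $\hat\Theta_s=0$ once around $C_v$ defines the return map $\Phi_v:\varphi(0)\mapsto\varphi(2\pi)$. It is a lift to $\mathbb R$ of the action of the holonomy on null directions.

Suppose that the holonomy is a boost, with eigenvalues $1$ and $e^{\pm\lambda}$, $\lambda>0$. Suppose also that its two null eigendirections do not wind relative to $\ell$ as they are carried around the cut, so that they are fixed points of $\Phi_v$. We then assign the number $\lambda$ to the cut. In all other cases we set $\lambda=0$. This definition is independent of $n$, of the scaling of $\ell$ and of the coordinates.

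A boost has simple fixed points. For the identity or a null rotation, a lift with a fixed point never moves points in both senses. Therefore
\begin{equation}\label{criterion}
\lambda>0\quad\Longleftrightarrow\quad \Phi_v(\varphi)-\varphi\ \mbox{ takes both signs.}
\end{equation}

If $U$ is a finite periodic solution of $\Theta_s=0$, the vector $p\,\exp(-\int\Xi)$ is parallel along the cut, so that $\oint\Xi=\pm\lambda$. On a marginal cut $U=0$ is such a solution, and $\lambda=|\oint E\,|$. For $\mu\ne0$ this reads
\begin{equation}\label{marginal}
\lambda=|\mu\,\tilde a|,\qquad \tilde a:=\oint\left(r\,ds+\frac{\omega}{\mu}\right).
\end{equation}
With $\mu=\gamma/l$ and constant $\alpha$, this $\tilde a$ is the modified area \eqref{bcarea}. On an axisymmetric cut which is not marginal, the Riccati equation gives $\lambda=2\pi\sqrt{E_s^2-2b_sc_s}$ when the radicand is positive.

\subsection{Variation of the holonomy}

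Suppose that on an interval of $v$ we have $\lambda>0$ and the eigendirections avoid $n$. From now on $U$ denotes the periodic solution with $\oint\Xi=+\lambda$. It is smooth in $(v,s)$, because the eigenvalue is simple. Since $\Theta_s=0$, we can write $\Theta=W\,dv$.

Apply \eqref{structure} in the frame $(p,m+Un,n)$. Its last component, and the integral of its middle component around the cut, give
\begin{eqnarray}
(\Xi_s-\partial_s)\,W&=&-\langle F_{vs},p\rangle ,\label{Weq}\\
\dot\lambda&=&\oint\Big(\langle F_{vs},m+Un\rangle-b_sW\Big)\,ds .\label{lameq}
\end{eqnarray}
Because $\oint\Xi>0$, the operator $\Xi_s-\partial_s$ is invertible on periodic functions. Its inverse is
\begin{equation}\label{green}
\G[f](s)=\int_s^\infty\exp\Big(-\int_s^{s'}\Xi\Big)f(s')\,ds' ,
\end{equation}
which preserves positivity. We have not used that $\Delta$ is null, so \eqref{Weq} and \eqref{lameq} hold for any smooth family of framed closed curves.

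\section{Null Horizon: Dynamics}\label{dyn}

\subsection{The action and the shifted connection}

With $R=dA+\frac12[A,A]$, the Mielke-Baekler action is
\begin{equation}\label{action}
I=\int\Big(a\langle e\wedge R\rangle-\frac{\Lambda_0}{6}\langle e\wedge[e,e]\rangle+\frac k2\big\langle A\wedge(dA+\tfrac13[A,A])\big\rangle+\frac h2\langle e\wedge De\rangle\Big)+I_{\rm m}.
\end{equation}
The matter is spinless, meaning that $I_{\rm m}$ depends on the metric but not on $A$. Scalar fields, gauge fields and fluids are examples. If $T$ is the stress tensor, regarded as an endomorphism, then $\delta I_{\rm m}=\int\langle\delta e\wedge\tau\rangle$ with $\tau(X,Y)=T([X,Y])$.

We assume $k\neq0$. Reversing the orientation changes the signs of $k$ and $h$, so we may take $k>0$. Define
\begin{equation}
\mu=a/k,\qquad \nu=\mu^2-h/k .
\end{equation}
The theory of \cite{bc} is the case
\begin{equation}\label{immirzi}
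a=\frac1{8\pi G},\quad \Lambda_0=-\frac a{l^2},\quad k=\frac{al}{\gamma},\quad h=\frac a{\gamma l};\qquad \mu=\frac\gamma l,\quad \nu=\frac{\gamma^2-1}{l^2}.
\end{equation}

Varying $A$ and $e$ gives
\[
a\,De+kR+\tfrac h2[e,e]=0,\qquad aR+h\,De-\tfrac{\Lambda_0}2[e,e]+\tau=0 .
\]
Since $F=R+\mu De+\frac12\mu^2[e,e]$, these equations are equivalent to
\begin{eqnarray}
F&=&\tfrac12\nu\,[e,e],\label{eom1}\\
k\nu\,De&=&\tau-\tfrac12(\Lambda_0+\mu h)\,[e,e].\label{eom2}
\end{eqnarray}
Matter does not appear in \eqref{eom1}. If $\nu=0$, equation \eqref{eom2} forces $T$ to be a constant multiple of the metric, so we assume $\nu\neq0$. Either sign is allowed.

We define the entropy of a cut by
\begin{equation}\label{entropy}
S=2\pi k\,\lambda .
\end{equation}
For the couplings \eqref{immirzi}, equation \eqref{marginal} gives $S=\tilde a/4G$ on every marginal cut with $\tilde a>0$. Thus $S$ extends the entropy of \cite{bc}.

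\subsection{Curvature and torsion on $\Delta$}

We have $[\partial_v,\partial_s]=-r\ell$. Equation \eqref{eom1} and the $n$ component of \eqref{eom2}, which is computed in the appendix, therefore give
\begin{equation}\label{onDelta}
F_{vs}=-\nu r\,\ell,\qquad c_v=\frac{T_{\ell\ell}}{k\nu}.
\end{equation}
The last component of \eqref{structure} now reads $\dot c_s=\partial_sc_v+\kappa c_s-E_sc_v$. It contains $\partial_sT_{\ell\ell}$, which has no sign. This is why the usual focusing argument fails for $\theta$.

We use instead the quantities
\begin{equation}
\vt=k\nu\,U,\qquad \beta=\frac{b}{2k\nu}.
\end{equation}
Since $\langle\ell,p\rangle=-U^2/2$, equations \eqref{Weq} and \eqref{onDelta} give $W=-\frac12\nu\,\G[rU^2]$. Substituting this into $\Theta_v=W$ and into \eqref{lameq}, we obtain two exact equations,
\begin{eqnarray}
\dot\vt&=&\kappa\,\vt-\beta_v\,\vt^2-T_{\ell\ell}-\frac1{2k}\,\G[r\vt^2],\label{ray}\\
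\dot S&=&2\pi\oint\Big(r\vt+\beta_s\,\G[r\vt^2]\Big)\,ds .\label{balance}
\end{eqnarray}
Under the null energy condition, the last two terms of \eqref{ray} are non-positive for both signs of $\nu$.

As a check, let $\gamma\to\infty$ formally in \eqref{immirzi}. Then $\vt\to\theta/8\pi G$, $\beta_v\to4\pi G$ and $\G[f]\sim f/\mu r$. Equation \eqref{ray} becomes $\dot\theta=\kappa\theta-\theta^2-8\pi G\,T_{\ell\ell}$, and \eqref{balance} becomes $\dot S=\dot a_\Delta/4G$.

\subsection{Horizon conditions}

We require that the following hold for some choice of $n$.
\begin{enumerate}
\item $\Delta$ is $(v_0,\infty)\times S^1$, the field equations hold on it, and $T_{\ell\ell}\ge0$.
\item (Convergence.) $\beta_s>0$ on $\Delta$.
\item (Completeness.) Along each generator, the integral
\begin{equation}\label{complete}
\int_{v_1}^{v}\beta_v\,\exp\Big(\int_{v_1}^{v'}\kappa\,dv''\Big)\,dv'
\end{equation}
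is unbounded above as $v\to\infty$.
\end{enumerate}
Condition 3 does not depend on $v_1$. Under $\ell\to\xi\ell$ we have $b\to b/\xi$ and $E\to E+d\ln\xi$, so the line integral $\int\beta\exp(\int E)$ changes only by a positive factor. As in \cite{bc}, the conditions therefore apply to the whole class $[\xi\ell]$.

To see what they mean, take the theory \eqref{immirzi} with $\gamma>1$, and let $n$ be the ingoing normal to the cuts. By \eqref{Dframe} and the appendix,
\begin{equation}\label{bvalues}
b_s=-r\,\theta_{(n)},\qquad b_v=\mu-\alpha-\frac{T_{\ell n}}{k\nu},
\end{equation}
where $\theta_{(n)}=\langle D_mn,m\rangle$. Condition 2 is then $\theta_{(n)}<0$, which is also part of the definition of a dynamical horizon \cite{ak}. Condition 3 holds if the generators are complete in the parameter for which $\kappa=0$, and $\alpha+T_{\ell n}/k\nu$ eventually stays below some constant smaller than $\gamma/l$. On a BTZ horizon $|\alpha|\le1/l$.

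The freedom in $n$ makes the conditions weaker than this. The change $n\to n+fm+\frac12f^2\ell$ gives
\begin{equation}\label{nullrot}
b\to b-df-fE+\tfrac12f^2c .
\end{equation}
Consider, for any couplings, a non-expanding horizon with $\kappa\ge0$ and $\oint E>0$, on which $r$ and the components of $\B$ are independent of $v$. The operator $\partial_s+E_s$ has a positive inverse, so by \eqref{nullrot} we can choose $f(s)$ to make $\beta_s>0$. The first component of \eqref{structure} then reads
\[
(\partial_s+E_s)\,b_v=\nu r+\kappa\,b_s ,
\]
which gives $\beta_v>0$. Every such equilibrium horizon, extremal or not, satisfies conditions 2 and 3.

Note also that $E_s$ contains the term $\mu r$. A negative constant $f$ therefore ensures condition 2 whenever $\gamma/l$ is large compared with the other scales on $\Delta$. This explains why the condition has no counterpart in general relativity.

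\subsection{Second Law}\label{second}

\begin{theorem}
Let $k>0$ and $\nu\ne0$, and let $\Delta$ satisfy conditions 1--3. Then $S$ is a non-decreasing function of $v$. If $S>0$ and $\dot S=0$ on some cut, then to the future of that cut $T_{\ell\ell}=0$ and $\Delta$ is non-expanding.
\end{theorem}

The proof has three steps. The first shows that \eqref{ray} and \eqref{balance} remain valid for all later times once $S$ is positive.

\emph{Step 1: positivity of $S$ persists, and $U$ stays finite.} Take $\nu>0$. For $\nu<0$ the inequalities involving $\varphi$, $\Phi_v$ and $\hat W$ below are reversed.

At $\varphi=\pi$ modulo $2\pi$, equation \eqref{angle} and condition 2 give $\partial_s\varphi=-b_s<0$. A parallel direction can thus cross $n$ in one sense only. It follows that a periodic $\varphi$ never meets $n$, so $U$ is finite whenever $\lambda>0$. It also follows that $\Phi_v(\pi)<\pi$ for all $v$. By \eqref{criterion}, $\lambda(v)>0$ if and only if $\Phi_v(\varphi)>\varphi$ for some $\varphi$.

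Suppose $\Phi_{v_1}(\varphi_1)>\varphi_1$. Transport $\varphi_1$ along the generator $s=0$, and from there along each cut. This defines $\varphi(v,s)$ for $0\le s\le2\pi$, with $\hat\Theta=\hat W dv$ and $\hat W(v,0)=0$. Equation \eqref{Weq} is local and does not require periodicity. In the regular variables it reads
\begin{equation}\label{What}
\partial_s\hat W=\Big(E_s\cos\varphi+(c_s-\tfrac12b_s)\sin\varphi\Big)\hat W+\langle F_{vs},\hat p\rangle .
\end{equation}
The last term is non-negative, because $-F_{vs}/\nu$ and $\hat p$ are both future causal. Hence $\hat W(v,2\pi)\ge0$.

Now $\varphi(v,0)$ solves the ordinary differential equation $\hat\Theta_v=0$ on the generator, and $\varphi(v,2\pi)$ is a supersolution of the same equation. The latter is larger at $v_1$, so it stays larger. Thus $\lambda(v)>0$ for all $v\ge v_1$.

The cuts with $S>0$ therefore form a future half-line, possibly empty, and $S=0$ before it. It is enough to work on this half-line.

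\emph{Step 2: $\vt\ge0$.} Fix a generator and a time $v_1$. Put $K=\int_{v_1}^v\kappa\,dv'$ and $y=e^{-K}\vt$. By \eqref{ray} and condition 1,
\begin{equation}\label{yineq}
\dot y\le-\beta_v\,e^{K}y^2 .
\end{equation}
The right side is $y$ times a continuous function. So if $y(v_1)<0$, then $y<0$ at all later times. Dividing by $y^2$ and integrating, we find
\[
0>\frac1{y(v)}\ge\frac1{y(v_1)}+\int_{v_1}^v\beta_v\,e^K\,dv'
\]
for all $v>v_1$. This contradicts condition 3.

\emph{Step 3: monotonicity.} By step 2 and condition 2, both terms in \eqref{balance} are non-negative, so $\dot S\ge0$.

If $\dot S(v_1)=0$, then $\vt=0$ on $C_{v_1}$. Inequality \eqref{yineq} gives $\vt\le0$ afterwards, and hence $\vt=0$. Equation \eqref{ray} then gives $T_{\ell\ell}=0$. Finally $U=W=0$, so $c=\Theta=0$. This completes the proof.

Condition 3 can be replaced by the assumption that $\Delta$ ends on a marginal cut with $\oint E>0$. There $\vt=0$, and \eqref{yineq} gives $\vt\ge0$ at all earlier times with $S>0$.

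\subsection{First Law for finite processes}

Let $S(v_1)>0$. Define $\xi$ along each generator by
\begin{equation}
\dot\xi+\Big(\kappa+\frac{\dot r}{r}-\beta_v\vt\Big)\xi=1,\qquad \xi(v_1)=0 .
\end{equation}
Then $\xi>0$ for $v>v_1$. In equilibrium $\xi\ell$ is a null normal with unit surface gravity. From \eqref{ray},
\[
\partial_v(r\xi\vt)=r\vt-r\xi\Big(T_{\ell\ell}+\frac1{2k}\G[r\vt^2]\Big).
\]
Using this to eliminate $r\vt$ from \eqref{balance}, we get for any $v_2>v_1$
\begin{equation}\label{first}
\frac{S(v_2)-S(v_1)}{2\pi}=\int_{v_1}^{v_2}\!dv\oint ds\,\Big\{r\xi\,T_{\ell\ell}+\Big(\beta_s+\frac{r\xi}{2k}\Big)\G[r\vt^2]\Big\}+\oint_{C_{v_2}}r\xi\vt\,ds .
\end{equation}
The first term is the flux of matter energy associated with $\xi\ell$. Under the hypotheses of the theorem the other terms are non-negative, and the last one vanishes if the horizon is in equilibrium from $v_2$ on. So \eqref{first} is an exact Clausius relation with non-negative entropy production.

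Consider a weak flux of finite duration across a stationary horizon with $\kappa>0$, and work to first order. The terms in $\vt^2$ drop out, and $\xi\to1/\kappa$ as $v_1\to-\infty$. For the couplings \eqref{immirzi} we obtain
\begin{equation}
\frac{\kappa}{8\pi G}\,\delta\tilde a=\int T_{\ell\ell}\;r\,ds\,dv .
\end{equation}
This is the physical process form of the first law of \cite{bc}. It requires no axial symmetry.

\subsection{Horizons with creases}

Event horizons generally have creases, at which new generators enter \cite{gr}. We show that $S$ remains non-decreasing under the following regularity assumptions.
\begin{enumerate}
\item[(a)] The cuts are piecewise $C^1$ closed spacelike curves, continuous in $v$ and of locally bounded length.
\item[(b)] Outside a discrete set of times, $\Delta$ is locally in $v$ a finite union of null strips $s_{i-1}\le s\le s_i$, each smooth up to its edges.
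\item[(c)] A generator through the interior of a strip remains in the smooth part of $\Delta$ for all later $v$, with $\ell(v)>0$.
\item[(d)] The field $n$ extends to a smooth null field on spacetime, and $r:=\langle[\partial_v,\partial_s],n\rangle>0$ on every strip.
\end{enumerate}
Conditions 1--3 are kept. Condition 2 is imposed on all one-sided tangents of the cuts, and \eqref{complete} is read as the line integral $\int\beta\exp(\int E)$. In the definition of $\lambda$ we count winding relative to $n$, which makes no difference on a smooth cut.

On each strip we normalize $\ell$ by $\langle\ell,n\rangle=-1$. The vector $\partial_v$ is now tangent to the creases and need not equal $\ell$, but $F_{vs}=-\nu r\ell$ still holds.

Step 1 can be carried out in a fixed continuous frame containing $n$, smooth on each strip, with a generator as base line. It uses only condition 2 and the causal character of $F_{vs}$. The function $\hat W$ is continuous across the creases, because $\partial_v$ is tangent to them. The return map is continuous at the exceptional times by (a), so the comparison extends through those times.

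The adapted frames on the two sides of a crease differ by a null rotation about $n$. This shifts $U$ but leaves the frame $(p,m+Un,n)$ unchanged. Hence $W$ and $\Xi_v$ are continuous across the crease. The formula $W=-\frac12\nu\,\G[rU^2]$ and equation \eqref{balance} therefore hold with no corner terms.

Along a generator $\Theta(\ell)=\ell(v)W$ has the sign of $W$. So \eqref{yineq} holds, in the parameter of $\ell$, at all non-exceptional times. Since $S$, and $\vt$ along a generator, are continuous at the exceptional times, step 2 and the inequality $\dot S\ge0$ give monotonicity as before.

\section{Marginally Trapped Curves and the Cardy Entropy}\label{cardy}

In this section we take the couplings \eqref{immirzi} with $\gamma>1$. Consider any smooth family of closed spacelike curves, with null normals $\ell$ and $n$, moved by $\partial_v=f\ell-gn$. Equation \eqref{eom1} gives $F_{vs}=-\nu r(f\ell+gn)$. Then \eqref{Weq} and \eqref{lameq} yield
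\begin{equation}\label{general}
\dot S=2\pi\oint\Big\{fr\vt+\beta_s\,\G\big[r(f\vt^2+2k^2\nu^2g)\big]\Big\}\,ds .
\end{equation}

First let every curve be marginal, with $\tilde a>0$ and $\theta_{(n)}<0$. Then $\vt=0$ and $S=\tilde a/4G$, so
\begin{equation}
\frac{d\tilde a}{dv}=-\frac\nu\mu\oint r\,\theta_{(n)}\,\G[rg]\,ds .
\end{equation}
This is positive on a spacelike tube traversed outwards, where $g>0$. The modified area itself therefore obeys the area law for dynamical horizons which is known in general relativity \cite{hayward,ak}.

Next let $\Delta$ satisfy conditions 1--3. Let $C$ be a marginal curve with $\tilde a>0$, reached from a cut $C_v$ by a smooth ingoing null surface whose cuts have $\theta_{(n)}<0$. Follow that surface backwards, so that $f=0$ and $g>0$. Step 1 applies because $-F_{vs}/\nu$ is future null, and \eqref{general} gives $\tilde a(C)/4G\le S(v)$.

If moreover the components of $\B$ on the cuts of $\Delta$ converge to those on a BTZ horizon, the theorem gives
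\begin{equation}
\frac{\tilde a(C)}{4G}\le S(v)\le\frac{2\pi}{4G}\Big(r_+-\frac{r_-}{\gamma}\Big).
\end{equation}
Here $r_+$ and $|r_-|$ are the final horizon radii, and the sign of $r_-$ is that of $-\alpha$. The right side is the entropy obtained in \cite{bc} from the Cardy formula. It thus bounds the entropy throughout the dynamical stage.

\section{Exact Dust Solutions and the Convergence Condition}\label{dust}

We now show that condition 2 cannot be omitted. We keep the couplings \eqref{immirzi} with $\gamma>1$.

Take axisymmetric data on $\Delta$ with $\kappa=0$, with $n$ normal to the cuts, and with $T=\rho\,n\otimes n$, $\rho\ge0$. Put $\sigma=\rho/k\nu$. In this section $b,E,c$ stand for $b_s,E_s,c_s$, so that $\alpha=E/r-\mu$. By \eqref{structure} and the appendix, the field equations pulled back to $\Delta$ are $c_v=\sigma$, $b_v=\mu-\alpha$ and
\begin{equation}\label{ode}
\dot r=c,\qquad \dot c=-E\sigma,\qquad \dot E=(\mu-\alpha)c-b\sigma,\qquad \dot b=r\,(l^{-2}-\alpha^2).
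\end{equation}
They have the first integral
\begin{equation}\label{Q}
Q=E^2-2bc-\nu r^2 .
\end{equation}

\subsection{Extension off the horizon}

Every solution of \eqref{ode} with $r>0$ occurs in an exact spacetime. In terms of $A^\pm=A\pm e/l$, the field equations read
\begin{equation}\label{pm}
k\,(\mu\pm1/l)\,F^\pm=-\tau .
\end{equation}
Regard $\ell,m,n$ as constant matrices, and let $A^\pm_\Delta$ be the connections on $\Delta$. They satisfy \eqref{pm} with $\tau=\rho r\,n\,dv\wedge ds$. Introduce a third coordinate $x$ and set
\[
A^\pm=g_\pm^{-1}A_\Delta^\pm\,g_\pm+g_\pm^{-1}dg_\pm,\qquad g_\pm=\exp(\pm x\,n/l).
\]
Since $g_\pm$ commutes with $n$, the curvatures are unchanged. So \eqref{pm} holds for all $x$ with the same $\tau$.

The triad $e=\frac l2(A^+-A^-)$ has $e(\partial_x)=n$ and is invertible near $x=0$. The form $\tau$ corresponds to $T=(\rho r/|\det e|)\,n\otimes n$. The metric components $g_{xi}$ are independent of $x$ and $g_{xx}=0$, so $\partial_x$ is null and geodesic. The source is therefore conserved null dust of non-negative density, and it obeys the dominant energy condition.

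These solutions also show that the local expression $\tilde a=2\pi E/\mu$ cannot serve as the entropy of a dynamical null horizon. Let $\sigma$ decrease monotonically to zero at $v_f$, leaving $c=0$ and $b,E>0$. Just before $v_f$ we have $c=O\big((v_f-v)\sigma\big)$, so $\dot E<0$ by \eqref{ode}.

\subsection{A process which lowers the modified area}

Let $\sigma$ be a smooth pulse of fixed shape, width $\epsilon$ and integral $t$. Rescaling $v$ by $\epsilon$ shows that its effect depends smoothly on $(\epsilon,t)$ down to $\epsilon=0$, where it is
\begin{equation}\label{pulse}
(r,b,E,c)\mapsto\big(r,\ b,\ E-bt,\ c-Et+\tfrac12bt^2\big).
\end{equation}
Start from a non-rotating BTZ horizon, with $c=0$, $r=r_0$, $E=E_0=\mu r_0$ and $b>0$. We apply the following operations, at first with $\epsilon=0$.
\begin{enumerate}
\item A pulse with $t=E_0/b$. Afterwards $E=0$ and $c<0$.
\item A short vacuum interval. During it $r$ decreases to some $r_1<r_0$, while $c<0$ and $b>0$ persist.
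\item A pulse whose strength is the positive root of $c-Et+\frac12bt^2$. Afterwards $c=0$ and $E=-E_1<0$. By \eqref{Q},
\begin{equation}\label{E1}
E_1^2=E_0^2-\nu\,(r_0^2-r_1^2)<E_0^2 .
\end{equation}
\item A vacuum interval. Here $r$ and $E$ are constant and $\alpha<-\mu<-1/l$, so $b$ decreases linearly. We wait until $b<0$.
\item A pulse with $t=2E_1/|b|$. Afterwards $c=0$ and $E=E_1$.
\end{enumerate}
The roots used in operations 3 and 5 are simple. By the implicit function theorem, the two strengths can be adjusted for small $\epsilon>0$ so that $c=0$ holds exactly after each. The inequality in \eqref{E1} persists, and we obtain a smooth solution.

If the interval in operation 2 is short enough, the final value of $\alpha$ obeys $|\alpha|<1/l$. The final stage is then a vacuum isolated horizon with the data of a non-extremal BTZ black hole. It extends to $v=\infty$ with constant $b_v>0$, so conditions 1 and 3 hold. Yet the modified area has fallen from $2\pi E_0/\mu$ to $2\pi E_1/\mu$.

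Hence no entropy which equals $\tilde a/4G$ on such isolated stages can be non-decreasing under conditions 1 and 3 alone. The solution is defined in a neighbourhood of $\Delta$. We do not claim that $\Delta$ is the event horizon of an asymptotically AdS spacetime.

\section{Conclusion}

The modified area of \cite{bc} is the equilibrium value of a Wilson loop of $A+(\gamma/l)e$. The entropy \eqref{entropy} defined by this loop obeys the second law exactly under conditions 1--3, for every admissible coupling and without symmetry. It also obeys the finite first law \eqref{first}, whose linearization is the physical process form of the known first law. For a black hole which settles to the BTZ solution, it is bounded by the Cardy entropy.

The entropy is determined by the fields on the cut, but it is not the integral of a local density. Its non-locality, described by \eqref{green}, has a range of order $l/\gamma$ when $\gamma$ is large. Our proof relies on \eqref{eom1}, so it does not cover general spinning matter or topologically massive gravity. We have shown that the convergence condition cannot be removed from a theorem about null surfaces. Whether it follows from global assumptions on an asymptotically AdS spacetime remains open.

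\appendix
\section{Torsion in the Newman-Penrose frame}

On $\Delta$ we have $e\triangleq\eta\,\ell+r\,ds\;m$, with a one-form $\eta$ such that $\eta_v=1$. Also $A\triangleq(b-\mu\eta)\,\ell+\omega\,m+c\,n$. The brackets \eqref{frame} give
\begin{equation}
De\triangleq\big(d\eta+\omega\wedge\eta-(b-\mu\eta)\wedge r\,ds\big)\,\ell+\big(d(r\,ds)+c\wedge\eta\big)\,m+(c\wedge r\,ds)\,n .
\end{equation}
The terms on the right of \eqref{eom2} have components
\begin{equation}
\tau_{vs}=-r\,T(\ell)=r\,(T_{\ell n}\,\ell-T_{\ell m}\,m+T_{\ell\ell}\,n),\qquad \tfrac12[e,e]_{vs}=-r\,\ell .
\end{equation}
The $n$ component of \eqref{eom2} is therefore $k\nu\,c_v=T_{\ell\ell}$, for all couplings and every choice of $n$.

For the couplings \eqref{immirzi} we have $\Lambda_0+\mu h=0$. If $n$ is normal to the cuts, then $\eta=dv$, and the other two components are
\begin{equation}
b_v=\mu-\alpha-\frac{T_{\ell n}}{k\nu},\qquad \dot r=c_s-\frac{r\,T_{\ell m}}{k\nu}.
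\end{equation}

\end{document}
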